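\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eqdef{\mathrel{\buildrel \text{def}\over=}}
\newcommand\diff{\setminus}
\newcommand\nat{\mathbb{N}}
\newcommand\real{\mathbb{R}}
\newcommand\Val{\mathbf{V}}
\newcommand\Vd{\Val_{\mathrm d}}
\newcommand\upc{\mathord{\uparrow}}
\newcommand\dc{\mathord{\downarrow}}
\newcommand\Cantor{2^{\nat}}
\newcommand\Tree{\mathbb{T}}
\newcommand\pow{\mathbb{P}}

\begin{document}

\title{Minimal Valuations and the Measure Extension Problem for Sober Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
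\maketitle

\begin{abstract}
  Does every bounded continuous valuation on a sober space extend to a
  Borel measure?  We show that the answer is no, even for a dcpo with a
  sober Scott topology, and even for a minimal valuation.  Our example
  is reached from simple valuations by two successive directed suprema,
  while one directed supremum is known to produce measures only.  We
  then delimit the phenomenon.  On a bounded complete dcpo, continuous
  or not, every bounded minimal valuation is a directed supremum of
  simple valuations, hence a measure.  A countably based analytic $T_0$
  space has the extension property if and only if it is sober.  Without
  analyticity, extension fails on a countably based Hausdorff space, and
  in ZF${}+{}$DC, the extension theorem for countably based sober spaces
  is equivalent to the Lebesgue measurability of all sets of reals.
\end{abstract}

\section{Introduction}

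Our aim is to decide whether sobriety is enough to turn continuous
valuations into measures.

A continuous valuation gives a mass to open sets only.  This suits
denotational semantics \cite{jones90}, but the theorems of probability
theory are about measures, and so one would like to know when a bounded
continuous valuation extends to the Borel $\sigma$-algebra.  It does on
regular spaces and on locally compact sober spaces \cite{AM02,KL05}, and
on the $G_\delta$ subspaces of the latter, the so-called LCS-complete
spaces \cite{DGJL19}.  It also does on any dcpo, provided that the
valuation is a directed supremum of simple valuations \cite{AESD00}.

The classical counterexamples all have one cause: the space is not sober,
and the valuation is the Dirac mass of a missing point.  Hence the
natural question:
\begin{quote}
  Does every bounded continuous valuation on a \emph{sober} space extend
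  to a Borel measure?
\end{quote}
This is recorded as an open problem in \cite{nlab}.  See also
\cite{FPR21} and, for a recent mention of the general extension question,
\cite{Har26}.

We will answer it with a tool that was designed for something else.  In
order to obtain a commutative monad on dcpos, Goubault-Larrecq, Jia and
Th\'eron \cite{GJT21}, and independently Jia, Lindenhovius, Mislove and
Zamdzhiev \cite{JLMZ21}, close the simple valuations under
\emph{iterated} directed suprema.  The valuations so obtained are called
\emph{minimal}.  It is also shown in \cite{GJT21} that an ordinary
measure becomes the supremum of a chain of simple valuations, once moved
to a domain of finite approximations.  We will realize the uniform
measure in this way on countably many domains, glue these together, and
take one more supremum.  Countable additivity does not survive that
second step.

\paragraph{Contributions.}

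Our main result is that there is a sober dcpo carrying a minimal
probability valuation that extends to no measure
(Theorem~\ref{thm:main}).  This settles the question.  It also shows that
the theorem of \cite{AESD00} cannot be iterated, and that minimal
valuations need not be directed suprema of simple valuations.  The same
example shows that the statistical powerdomain of V\'ak\'ar, Kammar and
Staton \cite{VKS19} has elements that are not measures.

We complement this with two new extension theorems.  The first one says
that on bounded complete dcpos, and in particular on complete lattices,
the iteration that defines bounded minimal valuations stops after one
step (Theorem~\ref{thm:bc}).  The second one says that a countably based
analytic $T_0$ space is sober if and only if all its continuous
valuations extend (Theorem~\ref{thm:analytic}).  For comparison, the
countably based LCS-complete spaces are the quasi-Polish spaces, which
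sit at level $\mathbf\Pi^0_2$ of the Borel hierarchy.

The hypotheses of the second theorem are sharp.  There are
counterexamples that are countably based and Hausdorff, and there are
counterexamples that are countable, $T_1$ and sober.  The former exist
exactly when non-measurable sets of reals do (Theorem~\ref{thm:LM}), and
can be made coanalytic in the constructible universe.

\paragraph{Outline.}

Section~\ref{sec:prelim} fixes notation and explains what a
counterexample has to avoid.  We build ours in Section~\ref{sec:main}.
Section~\ref{sec:bc} shows why no such construction can succeed on a
complete lattice.  We leave dcpos in Section~\ref{sec:more}, which
contains the Hausdorff and the countable examples, and we deal with
countably based spaces in Section~\ref{sec:cb}.  Earlier work is
discussed in Section~\ref{sec:related}, and a few remaining questions are
listed in Section~\ref{sec:conc}.

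\section{Preliminaries, Obstacles}
\label{sec:prelim}

Our references are \cite{gierz03} for domain theory and \cite{kechris95}
for descriptive set theory.  We work in ZFC unless we say otherwise.  DC
is the axiom of dependent choices.

\subsection{Measure theory}

Measures on a topological space are always defined on the
$\sigma$-algebra generated by the open sets.  A bounded measure $\lambda$
on a compact metrizable space is inner regular with respect to compact
sets.  Consequently, it commutes with directed unions of open sets.  A set
is \emph{$\lambda$-measurable} if it lies in the completion of the Borel
$\sigma$-algebra.  Analytic sets are $\lambda$-measurable, by Lusin's
theorem \cite[Theorem~21.10]{kechris95}.

We write $\Cantor$ for Cantor space, $\upsilon$ for its uniform
probability measure, and $2^*$ for the set of finite binary words.  The
prefix of length $k$ of $z \in \Cantor$ is $z|k$, and $[s]$ is the set of
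infinite words that extend $s \in 2^*$.

A set $A$ is \emph{$\lambda$-thick} if every Borel set disjoint from $A$
has $\lambda$-measure zero.  There is a set $A \subseteq \Cantor$ such
that both $A$ and its complement are $\upsilon$-thick.  Indeed, a
Bernstein set and its complement both meet every uncountable compact set,
and every Borel set of positive measure contains such a compact set.

\subsection{Domain theory and topology}

Dcpos are given their Scott topology.  We write $\upc E$ and $\dc E$ for
the upward and downward closures of $E$.  A non-empty closed set is
\emph{irreducible} if it is not the union of two proper closed subsets;
equivalently, if it meets $U \cap V$ whenever it meets the open sets $U$
and $V$.  A $T_0$ space is \emph{sober} if every irreducible closed set is
the closure of a point.  Hausdorff spaces are sober.

A \emph{continuous valuation} $\nu$ on $X$ maps open sets to
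$[0,+\infty]$.  It is monotonic, commutes with directed unions, and
satisfies $\nu(\emptyset)=0$ and
$\nu(U \cup V)+\nu(U \cap V)=\nu(U)+\nu(V)$.  It is \emph{bounded} if its
\emph{mass} $\nu(X)$ is finite, and a \emph{probability valuation} if
$\nu(X)=1$.  We say that $\nu$ \emph{extends} if it is the restriction of
a measure to the open sets.

Ordered pointwise, the continuous valuations form a dcpo $\Val X$, where
directed suprema are computed pointwise.  The \emph{simple} valuations are
the finite sums $\sum_i r_i \delta_{x_i}$ of Dirac masses, with
$0 \leq r_i < +\infty$.  Let $\Vd X$ be the set of suprema of directed
families of simple valuations.  The set $\Val_m X$ of \emph{minimal}
valuations \cite{GJT21} is the least subset of $\Val X$ that contains the
simple valuations and is closed under directed suprema.  Clearly,
$\Vd X \subseteq \Val_m X$.

\begin{theorem}[Alvarez-Manilla, Edalat, Saheb-Djahromi \cite{AESD00}]
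  \label{thm:AESD}
  For every dcpo $X$, every bounded valuation in $\Vd X$ extends to a
  unique measure.
\end{theorem}

All our new counterexamples will be certified in the same way.  Bounded
measures commute with descending countable intersections, whence the
following.

\begin{fact}
  \label{fact:escape}
  Let $V_0 \supseteq V_1 \supseteq \cdots$ be open sets with empty
  intersection.  A valuation $\nu$ such that $\nu(V_n)=1$ for every $n$
  does not extend.
\end{fact}

\subsection{Why should sobriety help?}

Here is the classical obstruction, which applies to Johnstone's non-sober
dcpo, for instance.

\begin{lemma}
  \label{lemma:nonsober}
  Let $X$ be a $T_0$ space that is countable or countably based.  If $X$
  is not sober, then some continuous probability valuation on $X$ does
  not extend.
\end{lemma}
\begin{proof}
  Let $C$ be an irreducible closed set that is not the closure of a
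  point.  Let $\nu(U)$ be $1$ if $U$ meets $C$, and $0$ otherwise.  By
  irreducibility, this is a continuous valuation.

  We can cover $C$ by countably many closed sets, none of which contains
  $C$.  If $X$ is countable, take the closures of the points of $C$.  If
  $X$ has a countable base, take the complements of the basic open sets
  that meet $C$.  A measure extending $\nu$ would vanish on each of those
  closed sets, and on $X \diff C$, hence on $X$.  But $\nu(X)=1$.
\end{proof}

Nothing of this kind is available on a sober space, where the bounded
continuous valuations with finitely many values are all simple
\cite[Satz~2.2]{tix95}.  Theorem~\ref{thm:AESD} also rules out the
elements of $\Vd X$.  The next place to look is among the directed suprema
of elements of $\Vd X$, and this is what we do now.

\section{A minimal valuation that is not a measure}
\label{sec:main}

Let $\Tree \eqdef 2^* \cup \Cantor$, with the prefix ordering
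$\sqsubseteq$.  This is a dcpo, whose directed subsets are chains.  We fix
a set $A \subseteq \Cantor$ such that $A$ and $\Cantor \diff A$ are
$\upsilon$-thick.  Let $A_n \eqdef A$ if $n$ is even, and
$A_n \eqdef \Cantor \diff A$ if $n$ is odd.  Every $A_n$ is thick, and
$A_n \cap A_{n+1} = \emptyset$.

\subsection{The dcpo $D$}

\begin{definition}
  \label{defn:D}
  Let $D \eqdef \nat \times \Tree$.  We let $(m,u) \leq (n,v)$ if and
  only if $u \sqsubseteq v$, and either $m=n$, or $n=m+1$ and
  $v \in A_m$.  The \emph{level} of $(m,u)$ is $m$.
\end{definition}

In other words, we stack up copies of $\Tree$, and we put each leaf
$z \in A_m$ of copy $m$ below the same leaf of copy $m+1$.  Since
$z \notin A_{m+1}$, one cannot climb any further from there.

\begin{lemma}
  \label{lemma:dcpo}
  $D$ is a dcpo.  A directed subset of $D$ without a greatest element is
  of the form $\{n\} \times E$, where $E$ is an infinite set of finite
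  prefixes of some $z \in \Cantor$, and its supremum is $(n,z)$.
\end{lemma}
\begin{proof}
  We first observe: $(*)$ if $x \leq y \leq y'$ and $x$, $y$ have
  different levels, then $y'=y$.  Indeed, $y=(n,v)$ with $v \in A_{n-1}$,
  so $v$ is an infinite word that is not in $A_n$.

  Reflexivity and antisymmetry are clear.  Let $x \leq y \leq y'$.  If
  $x$ and $y$ have different levels, then $x \leq y'$ by $(*)$.
  Otherwise, $x=(m,u)$, $y=(m,v)$ and $y'=(n,w)$, with
  $u \sqsubseteq w$.  The condition on $m$, $n$ and $w$ needed for
  $x \leq y'$ is the one given by $y \leq y'$.  Hence $\leq$ is
  transitive.

  If a directed set contains two elements of different levels, then it
  contains an upper bound $y$ of them.  By $(*)$, $y$ is maximal in $D$,
  so it is the greatest element of that directed set.  A directed set
  without a greatest element therefore lies in a single level $n$, and
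  has the stated form.  The point $(n,z)$ is an upper bound.  Any upper
  bound $(n',v)$ satisfies $v=z$, and either $n'=n$, or $n'=n+1$ and
  $z \in A_n$.  Hence $(n,z) \leq (n',v)$.
\end{proof}

It follows that $U \subseteq D$ is Scott-open if and only if it is upwards
closed and, whenever $(n,z) \in U$ with $z \in \Cantor$, some $(n,z|k)$ is
in $U$.  In particular, the following sets are Scott-open, for all
$n \in \nat$ and $s \in 2^*$:
\[
  V_n \eqdef \{(m,u) \in D \mid m \geq n\}, \qquad
  W_s \eqdef \{(m,u) \in D \mid s \sqsubseteq u\}.
\]

\begin{proposition}
  \label{prop:sober}
  $D$ is sober.
\end{proposition}
\begin{proof}
  Let $C$ be irreducible and closed.  If $C$ contained points $(m,u)$ and
  $(n,v)$ with $u$ and $v$ incomparable, then $u$ and $v$ would have
  incomparable finite prefixes $s$ and $t$.  Then $C$ would meet the
  disjoint open sets $W_s$ and $W_t$, which is impossible.  The second
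  components of the points of $C$ therefore form a chain, and
  $C \subseteq \nat \times \dc z$ for some $z \in \Cantor$.

  The numbers $n$ such that $z \in A_n$ are all the even numbers, or all
  the odd numbers.  Let us call \emph{blocks} the pairs $\{n,n+1\}$ with
  $z \in A_n$, and also $\{0\}$ if $z \notin A_0$.  The blocks partition
  $\nat$.  We claim that $J \times \dc z$ is Scott-closed for every union
  $J$ of blocks.  It is closed under directed suprema by
  Lemma~\ref{lemma:dcpo}.  It is downwards closed: if
  $(m,u) \leq (n,v)$ with $v \sqsubseteq z$ and $m \neq n$, then
  $v \in A_m$, so $v=z$ and $\{m,n\}$ is a block.

  Let $J$ be a block such that $C$ meets $J \times \dc z$.  The disjoint
  closed sets $J \times \dc z$ and $(\nat \diff J) \times \dc z$ cover
  $C$, so $C$ is included in the first one.  Hence $C$ is the union of
  one or two non-empty chains of the form $C \cap (\{n\} \times \dc z)$.
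  Their suprema are in $C$, since $C$ is closed.  Therefore
  $C = \dc x \cup \dc y$ for some $x, y \in C$.  By irreducibility,
  $C = \dc x$ or $C = \dc y$.
\end{proof}

\subsection{Two directed suprema in a row}

We first realize $\upsilon$ on each level.  This is the analogue, for
$\Tree$, of the approximation of measures by partitions in
\cite[Section~6]{GJT21}.  For all $n, k \in \nat$, and every Scott-open
set $U$, let:
\[
  \nu_{n,k} \eqdef \sum_{s \in \{0,1\}^k} 2^{-k} \delta_{(n,s)}, \qquad
  O_n(U) \eqdef \{z \in \Cantor \mid (n,z) \in U\}.
\]

\begin{lemma}
  \label{lemma:chain}
  For every $n \in \nat$:
  \begin{enumerate}
  \item ${(\nu_{n,k})}_{k \in \nat}$ is an ascending chain, and its
    supremum $\nu_n$ is given by $\nu_n(U) = \upsilon(O_n(U))$;
  \item $\nu_n \leq \nu_{n+1}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  1. The set $\{z \in \Cantor \mid (n,z|k) \in U\}$ is clopen, and has
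  measure $\nu_{n,k}(U)$.  Since $U$ is Scott-open, those sets increase
  with $k$, and their union is $O_n(U)$.  In particular, $O_n(U)$ is
  open.

  2. If $z \in O_n(U) \cap A_n$, then $(n,z) \leq (n+1,z)$, so
  $z \in O_{n+1}(U)$.  The Borel set $O_n(U) \diff O_{n+1}(U)$ is
  therefore disjoint from $A_n$.  Since $A_n$ is thick, that set has
  measure zero.
\end{proof}

\begin{theorem}
  \label{thm:main}
  On the sober dcpo $D$,
  \[
    \nu \eqdef \sup_{n \in \nat} \; \sup_{k \in \nat} \; \nu_{n,k}
  \]
  is a minimal probability valuation that does not extend to a measure.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lemma:chain}, $\nu$ is the supremum of a chain of
  probability valuations $\nu_n \in \Vd D$, so it is a minimal
  probability valuation.  We have $O_n(V_n)=\Cantor$, so
  $\nu(V_n) \geq \nu_n(V_n)=1$ for every $n$.  The open sets $V_n$
  decrease and have empty intersection, and Fact~\ref{fact:escape}
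  applies.
\end{proof}

\begin{remark}
  One would expect to prove that a supremum of measures is a measure by
  coupling them into a random ascending chain, and by taking the supremum
  of that chain.  Here $\nu_0 \leq \nu_2$, and those are measures
  concentrated on levels $0$ and $2$.  Yet no point of level $0$ is below
  any point of level $2$, so there is no such coupling.
\end{remark}

\subsection{What this means for powerdomains}

\begin{corollary}
  \label{corl:power}
  \begin{enumerate}
  \item $\Vd D \neq \Val_m D$.
  \item Every subset of $\Val D$ that contains the simple probability
    valuations and is closed under suprema of countable chains contains a
    probability valuation that does not extend.
  \item There is an ascending sequence of $\tau$-smooth probability
    measures on $D$, for the pointwise ordering on open sets, that has no
    upper bound among the bounded measures.
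  \end{enumerate}
\end{corollary}
\begin{proof}
  Item~1 follows from Theorems~\ref{thm:AESD} and~\ref{thm:main}.  The
  subset in item~2 contains $\nu$.  For item~3, $\nu_n$ extends to the
  image of $\upsilon$ by the continuous map $z \mapsto (n,z)$.  That
  measure is $\tau$-smooth, which just means that $\nu_n$ is continuous.
  A bounded measure $\mu$ above every $\nu_n$ would satisfy
  $\mu(V_n) \geq 1$ for every $n$, although $\bigcap_n V_n=\emptyset$.
\end{proof}

Item~2 applies to all the commutative monads of valuations of
\cite{GJT21,JLMZ21,JMZ21}.  Since a sober space is a dcpo in its
specialization ordering, item~3 shows that the monad of $\tau$-smooth
probability measures of \cite{FPR21} does not preserve sobriety.

The difficulty is not particular to valuations.  We recall what we need
from \cite{VKS19}.  An $\omega$-quasi-Borel space $X$ is a quasi-Borel
space with an $\omega$-cpo structure, such that random elements are closed
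under pointwise suprema of $\omega$-chains.  The statistical powerdomain
$TX$ consists of operators that map $\omega$-continuous quasi-Borel maps
$f \colon X \to [0,+\infty]$ to $[0,+\infty]$.  It contains the operator
$f \mapsto \int_0^1 f(\alpha(r))\,dr$ for every random element $\alpha$,
and it is closed under pointwise suprema of $\omega$-chains.

\begin{proposition}
  There is an $\omega$-quasi-Borel space $X$ such that some element of
  $TX$ of mass $1$ is not integration with respect to any measure.
\end{proposition}
\begin{proof}
  We give $D$ the standard Borel structure of
  $\nat \times (2^* \cup \Cantor)$, and we take the Borel maps
  $\real \to D$ as random elements.  By Lemma~\ref{lemma:dcpo}, the
  supremum of a chain ${(n_k,u_k)}_k$ in $D$ is
  $(\max_k n_k, \sup_k u_k)$.  This is a Borel function of the chain, so
  we have an $\omega$-quasi-Borel space.

  The operators $E_n(f) \eqdef \int f(n,z)\,d\upsilon(z)$ are in $TD$, as
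  one sees by using binary expansions.  Every $f$ under consideration is
  Borel and monotonic.  Hence $\{z \mid f(n,z) > f(n+1,z)\}$ is a Borel
  set disjoint from $A_n$, and $E_n(f) \leq E_{n+1}(f)$.  Therefore
  $\sup_n E_n$ is in $TD$.  It maps the characteristic function of each
  $V_n$ to $1$, although those functions decrease pointwise to $0$.
\end{proof}

\section{Bounded complete dcpos, or when one supremum is enough}
\label{sec:bc}

In $D$, the points $(0,s)$ and $(1,s)$, where $s \in 2^*$, have upper
bounds but no least one.  We now show that some defect of this kind is
unavoidable.  A non-empty dcpo is \emph{bounded complete} if every subset
with an upper bound has a supremum.  We do not assume continuity or
sobriety.

\subsection{Couplings}

Let ${(r_i)}_{i \in I}$ and ${(p_l)}_{l \in K}$ be finite families of
non-negative reals with the same sum $a$.  A \emph{coupling} of them is a
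non-negative matrix $(c_{il})$ with row sums $r_i$ and column sums $p_l$.
For $R \subseteq I \times K$ and $I' \subseteq I$, let
$R(I') \eqdef \{l \mid \exists i \in I', (i,l) \in R\}$.  The next two
lemmata are standard, and the second one is a form of Jones' splitting
lemma \cite{jones90}.

\begin{lemma}
  \label{lemma:flow}
  Let $\epsilon \geq 0$, and assume that
  $\sum_{i \in I'} r_i \leq \epsilon + \sum_{l \in R(I')} p_l$ for every
  $I' \subseteq I$.  Then there is a coupling $(c_{il})$ such that
  $\sum_{(i,l) \notin R} c_{il} \leq \epsilon$.
\end{lemma}
\begin{proof}
  We link a source to each $i$ with capacity $r_i$, each $l$ to a sink
  with capacity $p_l$, and $i$ to $l$ with infinite capacity when
  $(i,l) \in R$.  By assumption, every cut has capacity at least
  $a-\epsilon$.  Hence there is a flow $(f_{il})$, supported by $R$, of
  value $b \geq a-\epsilon$.  If $b=a$, this is the desired coupling.
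  Otherwise, let $r'_i$ and $p'_l$ be the unused capacities, and take
  $c_{il} \eqdef f_{il} + r'_i p'_l/(a-b)$.
\end{proof}

\begin{lemma}
  \label{lemma:split}
  Let $t \eqdef \sum_{j \in J} q_j \delta_{y_j}$ and
  $t' \eqdef \sum_{l \in K} p_l \delta_{z_l}$ be simple valuations of the
  same mass on a dcpo, with $t \leq t'$.  There is a coupling $(d_{jl})$
  of $(q_j)$ and $(p_l)$ such that $d_{jl}>0$ implies $y_j \leq z_l$.
\end{lemma}
\begin{proof}
  Let $R \eqdef \{(j,l) \mid y_j \leq z_l\}$.  Given $J' \subseteq J$,
  the complement $U$ of $\dc \{z_l \mid l \notin R(J')\}$ is Scott-open,
  and
  $\sum_{j \in J'} q_j \leq t(U) \leq t'(U) \leq \sum_{l \in R(J')} p_l$.
  We apply Lemma~\ref{lemma:flow} with $\epsilon=0$.
\end{proof}

\subsection{The simple valuations below $\nu$ form a directed set}

Let $L$ be a complete lattice, and $\nu$ be a continuous valuation on $L$
of finite mass $a>0$.  Let $S$ be the set of simple valuations
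$s \leq \nu$ of mass exactly $a$.  We call $t \in S$ \emph{improvable} if,
for every finite set $\mathcal W$ of open sets and every $\epsilon>0$,
there is a $t' \in S$ such that $t \leq t'$ and
$\nu(W) \leq t'(W)+\epsilon$ for every $W \in \mathcal W$.

\begin{lemma}
  \label{lemma:improve}
  If $s, t \in S$ and $t$ is improvable, then $s$ and $t$ have an upper
  bound in $S$.
\end{lemma}
\begin{proof}
  Let $s = \sum_{i \in I} r_i \delta_{x_i}$ and
  $t = \sum_{j \in J} q_j \delta_{y_j}$.  The couplings $\pi$ of $(r_i)$
  and $(q_j)$ form a compact subset $\Pi$ of $\real^{I \times J}$.  For
  each of them,
  \[
    u_\pi \eqdef \sum_{i,j} \pi_{ij}\, \delta_{x_i \vee y_j}
  \]
  is a simple valuation of mass $a$ above $s$ and $t$.  We look for a
  $\pi$ such that $u_\pi \leq \nu$.  For $U$ open and $\epsilon>0$, the
  set $\{\pi \in \Pi \mid u_\pi(U) \leq \nu(U)+\epsilon\}$ is closed.  By
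  compactness, it suffices to fix a finite set $\mathcal U$ of open sets
  and an $\epsilon>0$, and to find a $\pi \in \Pi$ such that
  $u_\pi(U) \leq \nu(U)+\epsilon$ for every $U \in \mathcal U$.

  For each $i \in I$, let:
  \[
    W_i \eqdef \{w \in L \mid \forall j \in J, \forall U \in \mathcal U,\
    x_i \vee y_j \in U \Rightarrow w \vee y_j \in U\}.
  \]
  The maps $w \mapsto w \vee y_j$ are Scott-continuous, so $W_i$ is a
  finite intersection of Scott-open sets.  It contains $x_i$.  Since $t$
  is improvable, there is a $t' = \sum_{l \in K} p_l \delta_{z_l}$ in $S$,
  with every $p_l>0$, such that $t \leq t'$ and
  $\nu(W) \leq t'(W)+\epsilon$ for every union $W$ of sets $W_i$.  For
  every $I' \subseteq I$, we then have:
  \[
    \sum_{i \in I'} r_i
    \leq s \Big(\bigcup_{i \in I'} W_i\Big)
    \leq \nu \Big(\bigcup_{i \in I'} W_i\Big)
    \leq \epsilon + t' \Big(\bigcup_{i \in I'} W_i\Big).
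  \]
  Lemma~\ref{lemma:flow}, with $R \eqdef \{(i,l) \mid z_l \in W_i\}$,
  gives a coupling $(c_{il})$ of $(r_i)$ and $(p_l)$ such that
  $\sum_{(i,l) \notin R} c_{il} \leq \epsilon$.  Let $(d_{jl})$ be given
  by Lemma~\ref{lemma:split} for $t \leq t'$.  We glue the two couplings:
  \[
    \gamma_{ijl} \eqdef c_{il} d_{jl}/p_l, \qquad
    \pi_{ij} \eqdef \sum_{l \in K} \gamma_{ijl}.
  \]
  Since $\sum_j \gamma_{ijl}=c_{il}$ and $\sum_i \gamma_{ijl}=d_{jl}$,
  $\pi$ is in $\Pi$.

  Let $U \in \mathcal U$.  If $\gamma_{ijl}>0$, $x_i \vee y_j \in U$ and
  $z_l \in W_i$, then $y_j \leq z_l$, so that $z_l = z_l \vee y_j$ is in
  $U$.  Therefore:
  \[
    u_\pi(U)
    \leq \sum_{\substack{i,j,l\\ z_l \in U}} \gamma_{ijl}
    + \sum_{\substack{i,j,l\\ z_l \notin W_i}} \gamma_{ijl}
    \leq t'(U)+\epsilon \leq \nu(U)+\epsilon. \qedhere
  \]
\end{proof}

\begin{proposition}
  \label{prop:directed}
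  Let $X$ be a bounded complete dcpo, and $\nu \in \Vd X$ be bounded.
  The set $S_\nu$ of all simple valuations below $\nu$ is directed, and
  its supremum is $\nu$.
\end{proposition}
\begin{proof}
  Only directedness needs a proof, and we may assume that $\nu$ has mass
  $a>0$.

  We start with the case where $X$ is a complete lattice.  For
  $s \in S_\nu$, let $\hat s \eqdef s+(a-s(X))\delta_\bot$.  The only
  open set that contains $\bot$ is $X$, so $s \leq \hat s \in S$, and the
  map $s \mapsto \hat s$ is monotonic.  It therefore suffices to show
  that $S$ is directed.  Moreover, $\nu$ is the supremum of a directed
  family $S_0 \subseteq S$.

  Every element of $S_0$ is improvable.  So is every $s \in S$.  Indeed,
  given $\mathcal W$ and $\epsilon$, we pick $t \in S_0$ such that
  $\nu(W) \leq t(W)+\epsilon$ for every $W \in \mathcal W$, and
  Lemma~\ref{lemma:improve} gives us an element of $S$ above both $s$ and
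  $t$.  By Lemma~\ref{lemma:improve} again, any two elements of $S$ have
  an upper bound in $S$.

  In the general case, adding a fresh top element to $X$ yields a
  complete lattice $L$.  Its non-empty Scott-open subsets are the sets
  $U \cup \{\top\}$, where $U$ is open in $X$.  Taking images along the
  inclusion is an order embedding of $\Val X$ into $\Val L$, which
  preserves directed suprema and simple valuations.  The image of $\nu$
  vanishes on the open set $\{\top\}$, so the simple valuations below it
  are exactly the images of the elements of $S_\nu$.  The first case
  applies.
\end{proof}

\begin{theorem}
  \label{thm:bc}
  On a bounded complete dcpo $X$, every bounded minimal valuation is the
  directed supremum of the simple valuations below it, and extends to a
  unique measure.
\end{theorem}
\begin{proof}
  Let $G$ consist of the elements of $\Vd X$ and of the unbounded
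  continuous valuations.  It contains the simple valuations, and we claim
  that it is closed under directed suprema.  Let $\nu$ be the supremum of
  a directed family ${(\nu_i)}_i$ in $G$, and assume $\nu$ bounded.  Then
  every $\nu_i$ is bounded, hence in $\Vd X$.  By
  Proposition~\ref{prop:directed}, $S_{\nu_i}$ is directed with supremum
  $\nu_i$.  Since $\nu_i \leq \nu_j$ implies
  $S_{\nu_i} \subseteq S_{\nu_j}$, the union $\bigcup_i S_{\nu_i}$ is
  directed, and its supremum is $\nu$.  Hence $\nu \in \Vd X$.

  It follows that $\Val_m X \subseteq G$.  We conclude by
  Proposition~\ref{prop:directed} and Theorem~\ref{thm:AESD}.
\end{proof}

\begin{remark}
  Minimality is needed in Theorem~\ref{thm:bc}.  There is a countable
  complete lattice that is not sober \cite{MXLZ23}, and
  Lemma~\ref{lemma:nonsober} applies to it.
\end{remark}

\section{Two more counterexamples}
\label{sec:more}

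The dcpo $D$ is not $T_1$, and one may hope that separation axioms would
help.  Regularity does \cite{AM02}, but we will see that the Hausdorff
axiom does not.  Proposition~\ref{prop:haus}, Lemma~\ref{lemma:thick} and
Theorem~\ref{thm:countable} are proved in ZF${}+{}$DC.

\subsection{A countably based Hausdorff space}

Let $\pow$ be the powerset of $\nat$, with the Scott topology of
inclusion.  The sets $\upc F$, with $F$ finite, form a base.  We write
$\overline n$ for $\{0,\ldots,n-1\}$.  As in $D$, the idea is to climb
along thick sets, towards a limit that is left out of the space.

\begin{proposition}
  \label{prop:haus}
  Let $\lambda$ be a probability measure on a compact metrizable space
  $Z$, and let $B_n$, $n \in \nat$, be pairwise disjoint $\lambda$-thick
  sets.  For each $z \in B_n$, let $w(z) \subseteq \nat$ be given, such
  that $\overline n \subseteq w(z)$ and $n \notin w(z)$.  The subspace
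  \[
    X \eqdef \Big\{(z,w(z)) \;\Big|\; z \in \bigcup_n B_n\Big\}
  \]
  of $Z \times \pow$ is countably based and Hausdorff, and carries a
  continuous probability valuation that does not extend.
\end{proposition}
\begin{proof}
  $X$ is countably based because $Z \times \pow$ is.  It is Hausdorff
  because the first projection is continuous, and injective on $X$.

  For $W$ open in $Z \times \pow$, let
  $W^\infty \eqdef \{z \in Z \mid (z,\nat) \in W\}$, an open subset of
  $Z$.  We claim that $W \cap X \subseteq W' \cap X$ implies
  $\lambda(W^\infty \diff W'^\infty)=0$.  Indeed, $W^\infty$ is a
  countable union of basic open sets $O$, each of which satisfies
  $O \times \upc \overline n \subseteq W$ for some $n$.  For
  $z \in O \cap B_n$, the point $(z,w(z))$ is in $W \cap X$, hence in
  $W'$.  Since open sets are upwards closed in the second component,
  $z \in W'^\infty$.  The Borel set $O \diff W'^\infty$ is thus disjoint
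  from $B_n$, and has measure zero.

  The formula $\nu(W \cap X) \eqdef \lambda(W^\infty)$ therefore defines
  a monotonic map on the open subsets of $X$.  It is strict and modular,
  since $W \mapsto W^\infty$ preserves unions and finite intersections.
  Given a directed family ${(U_i)}_i$ of open subsets of $X$, let $W_i$ be
  the largest open set such that $W_i \cap X=U_i$.  The sets $W_i$ form a
  directed family, so
  $\nu(\bigcup_i U_i) = \lambda(\bigcup_i W_i^\infty) = \sup_i \nu(U_i)$.

  Finally, let $V_n \eqdef X \cap (Z \times \upc \overline n)$.  Then
  $\nu(V_n)=\lambda(Z)=1$.  No $w(z)$ equals $\nat$, so
  $\bigcap_n V_n=\emptyset$, and Fact~\ref{fact:escape} applies.
\end{proof}

\begin{lemma}
  \label{lemma:thick}
  Let $\lambda_0$ be a probability measure on $\Cantor$, and assume that
  $A$ and $\Cantor \diff A$ are $\lambda_0$-thick.  The subsets
  \[
    B_n \eqdef (\Cantor \diff A)^n \times A \times \Cantor \times \Cantor
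    \times \cdots
  \]
  of $Z \eqdef (\Cantor)^\nat$ are pairwise disjoint, and thick for the
  product measure $\lambda_0^\nat$.
\end{lemma}
\begin{proof}
  Disjointness is clear.  Let $G \subseteq Z$ be Borel, of positive
  measure.  By Fubini's theorem, the values of the first coordinate at
  which $G$ has a section of positive measure form a Borel set of
  positive measure.  That set meets both $A$ and its complement.
  Repeating this $n+1$ times, we find a tuple in
  $(\Cantor \diff A)^n \times A$ at which the section of $G$ has positive
  measure, hence is non-empty.  Therefore $G$ meets $B_n$.
\end{proof}

We take $\lambda_0 \eqdef \upsilon$, a Bernstein set for $A$, and
$w(z) \eqdef \overline n$ for $z \in B_n$, and we obtain the following.

\begin{theorem}
  \label{thm:haus}
  There is a countably based Hausdorff space with a continuous
  probability valuation that does not extend.
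\end{theorem}

\subsection{A countable $T_1$ sober space}

If we give up on countable bases, then thick sets can be dispensed with.

\begin{theorem}
  \label{thm:countable}
  There is a countable $T_1$ sober space with a continuous probability
  valuation that does not extend.
\end{theorem}
\begin{proof}
  For $U \subseteq 2^*$, let $H(U) \eqdef \bigcup_{s \in U} [s]$, and let
  $E(U)$ be the Borel set of those $z \in \Cantor$ such that $z|k \in U$
  for all large enough $k$.  We have $E(U) \subseteq H(U)$.  We declare
  $U$ open if $\upsilon([s] \diff E(U))=0$ for every $s \in U$;
  equivalently, if $H(U)$ and $E(U)$ differ by a null set.  This defines
  a topology on $2^*$, because $E$ is monotonic and preserves finite
  intersections.

  Two kinds of sets are easy to handle.  First, a set $U$ that is upwards
  closed for $\sqsubseteq$ is open, since then $H(U)=E(U)$.  Second, any
  set of prefixes of a single $z \in \Cantor$ is closed, since its
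  complement $U$ satisfies $E(U) \supseteq \Cantor \diff \{z\}$.  In
  particular, the space is $T_1$.

  Two incomparable words have disjoint open upward closures.  An
  irreducible closed set therefore consists of prefixes of a single $z$.
  All its subsets are then closed, so it is a singleton.  Hence the space
  is sober.

  Let $\nu(U) \eqdef \upsilon(H(U))$.  The map $H$ preserves unions and
  takes open values, so $\nu$ is strict, monotonic, and commutes with
  directed unions.  For $U$ and $V$ open, $H(U) \cap H(V)$ agrees almost
  everywhere with $E(U) \cap E(V) = E(U \cap V)$, hence with
  $H(U \cap V)$.  So $\nu$ is modular.  The set $V_n$ of words of length
  at least $n$ is open, $\nu(V_n)=1$, and we conclude by
  Fact~\ref{fact:escape}.
\end{proof}

\section{Countably based spaces, and non-measurable sets}
\label{sec:cb}

Theorem~\ref{thm:haus} relies on a non-measurable set.  We will see that
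this is the only way in which extension can fail on a countably based
sober space.

A $T_0$ space with a countable base ${(U_n)}_n$ embeds in $\pow$ through
$x \mapsto \{n \mid x \in U_n\}$.  Identifying $\pow$ with $\Cantor$ gives
it a second topology, the \emph{Cantor topology}, with the same Borel sets
as the Scott topology.  We call a space \emph{analytic} (resp.,
\emph{coanalytic}) if it is homeomorphic to an analytic (resp.,
coanalytic) subset of $\pow$, with the topology induced by the Scott
topology.  The quasi-Polish spaces are analytic, and so are all their
Borel subspaces.

\subsection{An extension criterion}

This subsection uses ZF${}+{}$DC only.  The first lemma is well known
\cite{lawson82}, and we recall the argument in order to make that point
clear.

\begin{lemma}
  \label{lemma:pow}
  Every bounded continuous valuation on $\pow$ extends.
\end{lemma}
\begin{proof}
  The finite unions of sets $\upc F$, $F$ finite, form a lattice
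  $\mathcal L$ of sets, which generates the algebra of Cantor-clopen
  sets.  By the Smiley--Horn--Tarski theorem
  \cite[Section~IV-9]{gierz03}, a bounded, strict, monotonic and modular
  map on $\mathcal L$ extends to a non-negative finitely additive map on
  that algebra.  The latter is countably additive by compactness, and
  extends to a measure by Carath\'eodory's theorem.  Every Scott-open set
  is the union of an ascending sequence in $\mathcal L$, so that measure
  agrees with the given valuation.
\end{proof}

Given $X \subseteq \pow$ and a finite set $F \subseteq \nat$, let:
\[
  G_F \eqdef \{y \in \pow \mid \exists x \in X,\ F \subseteq x \subseteq y\},
  \qquad N_F \eqdef \upc F \diff G_F.
\]

\begin{lemma}
  \label{lemma:cover}
  If $X$ is sober, then the countably many sets $N_F$ cover
  $\pow \diff X$.
\end{lemma}
\begin{proof}
  Let $y$ be in no $N_F$.  The set $C \eqdef X \cap \dc y$ is closed in
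  $X$, and by the assumption on $y$, it meets $\upc F$ if and only if
  $F \subseteq y$.  Taking $F=\emptyset$, we see that $C$ is non-empty.
  If $C$ meets $\upc F$ and $\upc F'$, then it meets $\upc (F \cup F')$.
  Hence $C$ is irreducible, and is the closure of a point $x \in X$.  Now
  $F \subseteq x$ if and only if $C$ meets $\upc F$, if and only if
  $F \subseteq y$.  Therefore $y=x$ is in $X$.
\end{proof}

\begin{proposition}
  \label{prop:criterion}
  Let $X$ be a sober subspace of $\pow$.  If every $G_F$ is
  $m$-measurable for every bounded measure $m$ on $\pow$, then every
  continuous valuation $\nu$ on $X$ extends.
\end{proposition}
\begin{proof}
  We first assume $\nu$ bounded.  By Lemma~\ref{lemma:pow}, there is a
  bounded measure $m$ on $\pow$ such that $m(W)=\nu(W \cap X)$ for every
  Scott-open set $W$.

  We claim that $m(K)=0$ for every Cantor-compact set $K \subseteq N_F$.
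  The set $\dc K$ is Cantor-compact, being a projection of
  $\{(x,y) \mid x \subseteq y \in K\}$.  A directed family converges to
  its union in the Cantor topology, so $\dc K$ is Scott-closed.  Let $W$
  be its complement.  Since $K$ is disjoint from $G_F$, no point of $X$
  lies in $\upc F \cap \dc K$.  In other words, $W \cup \upc F$ and $W$
  have the same intersection with $X$, so they have the same
  $m$-measure.  Hence $m(\upc F \diff W)=0$, and $K$ is included in
  $\upc F \diff W$.

  Each $N_F$ is $m$-measurable, so it is null by inner regularity.  By
  Lemma~\ref{lemma:cover}, $\pow \diff X$ is null.  The Borel subsets of
  $X$ are the sets $B \cap X$, with $B$ Borel in $\pow$, and
  $B \cap X \mapsto m(B)$ is now a well-defined measure that extends
  $\nu$.

  For arbitrary $\nu$, we reduce to the bounded case, much as in
  \cite[Section~18]{DGJL19}.  Let $Y$ be the union of all open sets of
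  finite valuation.  Since $X$ is countably based, $Y$ is the union of a
  sequence $\emptyset=U_0 \subseteq U_1 \subseteq \cdots$ of such sets.
  Let $\mu_n$ be a measure that extends $U \mapsto \nu(U \cap U_n)$.  We
  define a measure $\mu$ by
  $\mu(B) \eqdef \sum_{n \geq 1} \mu_n(B \cap (U_n \diff U_{n-1}))$ if
  $B \subseteq Y$, and $\mu(B) \eqdef +\infty$ otherwise.  For an open
  set $U \subseteq Y$, the sum telescopes to
  $\sup_n \nu(U \cap U_n)=\nu(U)$.  Every other open set has infinite
  valuation.
\end{proof}

\subsection{Sobriety is the right condition on analytic spaces}

\begin{theorem}
  \label{thm:analytic}
  For an analytic space $X$, the following are equivalent:
  \begin{enumerate}
  \item $X$ is sober;
  \item every continuous valuation on $X$ extends;
  \item every continuous probability valuation on $X$ extends.
  \end{enumerate}
\end{theorem}
\begin{proof}
  $1 \Rightarrow 2$.  We may assume that $X$ is an analytic subset of
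  $\pow$.  The set $G_F$ is a projection of the intersection of
  $X \times \pow$ with the Cantor-closed set
  $\{(x,y) \mid F \subseteq x \subseteq y\}$.  It is therefore analytic,
  hence measurable for every bounded measure, and
  Proposition~\ref{prop:criterion} applies.

  $2 \Rightarrow 3$ is trivial, and $3 \Rightarrow 1$ is
  Lemma~\ref{lemma:nonsober}.
\end{proof}

\begin{theorem}
  \label{thm:LM}
  In ZF${}+{}$DC, the following are equivalent:
  \begin{enumerate}
  \item every set of reals is Lebesgue measurable;
  \item every continuous valuation on a countably based sober space
    extends;
  \item every continuous probability valuation on a countably based
    Hausdorff space extends.
  \end{enumerate}
\end{theorem}
\begin{proof}
  An atomless probability measure on $\Cantor$ is carried to Lebesgue
  measure on $[0,1]$ by a Borel isomorphism
  \cite[Theorem~17.41]{kechris95}, and a bounded measure has countably
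  many atoms.  Item~1 is therefore equivalent to the
  $\upsilon$-measurability of all subsets of $\Cantor$, and also to their
  $m$-measurability for every bounded measure $m$.

  $1 \Rightarrow 2$ now follows from Proposition~\ref{prop:criterion},
  and $2 \Rightarrow 3$ holds because Hausdorff spaces are sober.

  $3 \Rightarrow 1$.  Assume that $A \subseteq \Cantor$ is not
  $\upsilon$-measurable.  We pick Borel sets $K \subseteq A \subseteq H$
  with $\upsilon(K)$ maximal and $\upsilon(H)$ minimal.  Then
  $\upsilon(H \diff K)>0$.  Let $\lambda_0$ be $\upsilon$ conditioned on
  $H \diff K$.  A Borel set disjoint from $A$ meets $H$ in a null set, by
  minimality.  A Borel subset of $A$ meets the complement of $K$ in a
  null set, by maximality.  Hence $A$ and its complement are
  $\lambda_0$-thick.  Lemma~\ref{lemma:thick} and
  Proposition~\ref{prop:haus} then refute item~3.
\end{proof}

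By Solovay's theorem \cite{solovay70}, those three statements are
consistent with ZF${}+{}$DC, provided that an inaccessible cardinal is
consistent with ZFC.  Our last result shows that ZFC, if consistent,
cannot prove Theorem~\ref{thm:analytic} for coanalytic spaces.

\begin{proposition}
  \label{prop:L}
  Under the axiom of constructibility, there is a coanalytic Hausdorff
  space with a continuous probability valuation that does not extend.
\end{proposition}
\begin{proof}
  By G\"odel's theorem, $\Cantor$ then has a $\mathbf\Delta^1_2$
  well-ordering $\prec$ of type $\omega_1$.  Let
  $A \eqdef \{(x,y) \mid x \prec y\}$, seen as a subset of $\Cantor$ by
  interleaving.  The sections of $A$ at each $y$ are countable, and so
  are the sections of its complement at each $x$.  By Fubini's theorem,
  every Borel subset of either set is null, so both are
  $\upsilon$-thick.  The sets $B_n \subseteq Z$ of
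  Lemma~\ref{lemma:thick} are $\mathbf\Sigma^1_2$.

  Each $B_n$ is thus the projection of a coanalytic subset of
  $Z \times \pow$.  By Kond\^o's uniformization theorem
  \cite[Theorem~36.14]{kechris95}, there is a map
  $u_n \colon B_n \to \pow$ with a coanalytic graph.  For $z \in B_n$,
  let $w(z) \eqdef \overline n \cup \{n+1+k \mid k \in u_n(z)\}$.  The
  space $X$ of Proposition~\ref{prop:haus} is a countable union of images
  of those graphs under Cantor-closed embeddings, so it is a coanalytic
  subset of $Z \times \pow$.

  Finally, let us identify $Z$ with $\Cantor$.  The map
  \[
    (z,w) \mapsto \{3k+z_k \mid k \in \nat\} \cup \{3k+2 \mid k \in w\}
  \]
  embeds $Z \times \pow$ into $\pow$ when $\pow$ has its Scott topology,
  and is a closed embedding when $\pow$ has its Cantor topology.  Hence
  $X$ is a coanalytic space.
\end{proof}

\section{Related work}
\label{sec:related}

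The extension problem goes back at least to Lawson \cite{lawson82}, who
dealt with continuous lattices.  The closest result to ours is
Theorem~\ref{thm:AESD}, which Theorem~\ref{thm:main} shows to be optimal,
and on which Theorem~\ref{thm:bc} relies.  Alvarez-Manilla \cite{AM02}
settled the regular and the locally compact sober cases, for locally
finite valuations.  Keimel and Lawson \cite{KL05} derived several of these
theorems from a common principle, and added one for so-called regular
valuations on certain coherent sober spaces.  De Brecht \cite{dB15}
treated quasi-Polish spaces, and de Brecht, Goubault-Larrecq, Jia and Lyu
\cite{DGJL19} treated LCS-complete spaces.  Theorem~\ref{thm:analytic}
subsumes the countably based case of the latter, and says nothing of
LCS-complete spaces without a countable base.

Minimal valuations come from \cite{GJT21,JLMZ21}, building on
\cite{JM20}.  Those papers use them to prove positive results, notably
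Fubini's theorem, by showing that a property is preserved under directed
suprema.  We have shown that countable additivity is not such a property.
Goubault-Larrecq and Jia \cite{GJ21} separate minimal, point-continuous
and continuous valuations on dcpos.  Their non-minimal point-continuous
valuation is the one of Lemma~\ref{lemma:nonsober}, on Johnstone's
non-sober dcpo.  Our separation of $\Vd$ from $\Val_m$ lies below all of
theirs.

Defeating countable additivity with thick sets is an old idea.  It is how
Andersen and Jessen \cite{AJ48} showed that Kolmogorov's extension theorem
needs regularity assumptions, and Proposition~\ref{prop:haus} owes much to
that construction.  What Section~\ref{sec:main} adds is a way of putting
thick sets into an ordering, so that the resulting poset is directed
complete and sober, and so that the offending valuation is minimal.  The
use of flows in Section~\ref{sec:bc} follows Jones \cite{jones90}, and
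hiding a $\mathbf\Sigma^1_2$ set in a coanalytic graph is a standard
device of descriptive set theory.

\section{Conclusion}
\label{sec:conc}

Sobriety does not guarantee that continuous valuations are measures.
Extension already fails for a minimal valuation on a sober dcpo, two
suprema away from the simple valuations.  It holds for bounded minimal
valuations in the presence of bounded joins, and for all continuous
valuations on analytic sober spaces.  Among countably based sober spaces,
non-measurable sets are the only obstruction.

We leave three questions open.  Does every bounded continuous valuation
extend on a sober complete lattice?  Does it on a countable sober dcpo?
And can the closure that defines $\Val_m X$ require arbitrarily many
steps, now that we know it can require more than one?

\end{document}
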